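\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round,comma]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\newcommand{\ConvD}{\overset{d}{\rightarrow}}
\newcommand{\ConvP}{\overset{p}{\rightarrow}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Z}{\mathbf{Z}}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{A short proof of the consistency of\\ self-normalized block sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-normalized block sampling gives confidence intervals for the mean of a stationary time series whose memory and tail behavior are unknown. Bai, Taqqu and Zhang (2016) proved that it is consistent for nonlinear functions of Gaussian processes. We give a shorter, self-contained proof under the same assumptions. The proof follows two blocks drawn at random, so that Slutsky's lemma takes care of the estimated mean. The Gaussian maximal correlation theorem is replaced by completing a square and applying the Cauchy--Schwarz inequality, and Vervaat's theorem on self-similar paths is replaced by one scaling inequality. The same proof covers strong mixing processes.
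\end{abstract}

\blfootnote{AMS subject classifications: Primary 62G09; secondary 60G15, 60G18.\\
Key words and phrases: subsampling; self-normalization; canonical correlation; long memory; heavy tails.}

\section{Introduction}\label{sec:intro}

Suppose that the mean $\mu$ of a stationary sequence $\{X_i\}$ is estimated by the average $\bar X_n$ of $n$ observations. When the dependence is weak and the variance is finite, the error is typically of order $n^{-1/2}$ and asymptotically normal. Heavy tails or long memory can change both the rate and the limit law, and these then involve parameters that are hard to estimate.

Two techniques address this difficulty. Self-normalization, as in \citet{Lobato} and \citet{Shao}, cancels the unknown rate. Block sampling, as in \citet{PR} and \citet{HJL}, estimates the unknown limit law. \citet{BTZ}, hereafter BTZ, proved in their Theorem 3.1 that the combination is consistent for functions of Gaussian processes, given a functional limit theorem and a condition on the canonical correlations between blocks. \citet{BT} and \citet{BW} verified that condition for wide classes of long-memory models and treated other statistics. For a recent extension of subsampling to sequential stopping, see \citet{BGY}.

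The proof in BTZ first treats blocks centered at the true mean. It then passes to blocks centered at $\bar X_n$, along the lines of Theorem 11.3.1 of \citet{PRW}, by means of a second law of large numbers for the block normalizers and a pair of one-sided estimates. Two substantial results are quoted on the way. One is the Gaussian maximal correlation theorem of \citet{Gebelein} and \citet{KR}, on which \citet{BT} also rely. It is usually proved by Hermite or Wiener chaos expansions (see \citet{Janson}, Theorem 10.11); \citet{CC} derive the bivariate case through the central limit theorem. The other is the theorem of \citet{Vervaat} on the variation of self-similar paths.

The purpose of this paper is to prove the theorem of BTZ without these two results and without the intermediate estimator. Two ideas are borrowed. The first is to study a random distribution function through two independent draws from it. This is due to \citet{Hoeffding}; it was combined with Slutsky's lemma for permutation tests by \citet{CR}, and formulated for general resampling schemes by \citet{BK}. The second is that a random variable cannot be strongly correlated with each of many independent ones. This is the reason why the maximal correlation between a sum of $K$ i.i.d.\ variables and one summand is at most $K^{-1/2}$, the simplest case of the theorem of \citet{DKS}. We prove what we need of both.

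Section \ref{sec:method} describes the method. Section \ref{sec:theory} gives the proof, compares it with the original one, and treats the strong mixing case.

\section{Self-Normalized Block Sums}\label{sec:method}

Write $S_{j,k}=X_j+\dots+X_k$. The normalizer of the block of length $b$ starting at time $i$ is
\[
D_{i,b}=\left\{\frac1b\sum_{k=1}^{b}\Big(S_{i,i+k-1}-\frac kb\,S_{i,i+b-1}\Big)^2\right\}^{1/2}.
\]
Inference on $\mu$ is based on $T_n^*=(S_{1,n}-n\mu)/D_{1,n}$. Given a block size $b_n$, the distribution function of $T_n^*$ is estimated by
\begin{equation}\label{eq:Fhat}
\widehat F_{n,b_n}(x)=\frac1{n-b_n+1}\sum_{i=1}^{n-b_n+1}\mathbf 1\{T_{i,b_n}\le x\},
\qquad
T_{i,b_n}=\frac{S_{i,i+b_n-1}-b_n\bar X_n}{D_{i,b_n}}.
\end{equation}
A ratio with zero denominator is set to $0$. The convention is immaterial, because Lemma \ref{Lem:one block} below implies that $P(D_{1,b}=0)\to0$ as $b\to\infty$.

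Let $a_n=n^H\ell(n)$, with $0<H<1$ and $\ell$ slowly varying, and put
\[
Y_n(t)=\frac1{a_n}\sum_{i=1}^{\lfloor nt\rfloor}(X_i-\mu),\qquad 0\le t\le 1.
\]
We shall assume that $Y_n$ has a weak limit $Y$, in terms of which we define
\begin{equation}\label{eq:T}
D=\left\{\int_0^1\big(Y(t)-tY(1)\big)^2dt\right\}^{1/2},\qquad T=\frac{Y(1)}{D},\qquad F(x)=P(T\le x).
\end{equation}
It is convenient to postpone the division and to work with the pairs
\begin{equation}\label{eq:xi}
\xi_{i,b}=\frac1{a_b}\big(S_{i,i+b-1}-b\mu,\ D_{i,b}\big),\qquad \xi=\big(Y(1),\,D\big).
\end{equation}
By stationarity, the law of $\xi_{i,b}$ does not depend on $i$.

\section{Asymptotic Theory}\label{sec:theory}

Weak convergence of processes refers to the $M_2$ topology of \citet{Skorokhod} on the space $D[0,1]$ of c\`adl\`ag functions; see also \citet{Whitt}. The completed graph of a function $y$ is its graph with each jump filled in by a vertical segment, and $y_n\to y$ in $M_2$ means that the completed graphs converge in Hausdorff distance. Every point $(t,y_n(t))$ then lies within $o(1)$ of the completed graph of $y$, uniformly in $t$. Consequently,
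\begin{equation}\label{eq:M2}
\sup_{n,t}|y_n(t)|<\infty,\qquad y_n(t)\to y(t)\ \text{ at each continuity point $t\in[0,1]$ of $y$}.
\end{equation}

Apart from basic facts on convergence in distribution, the only result that we quote is Potter's bound (\citet{BGT}, Theorem 1.5.6): for each $\eta>0$ there is a $b_0$ such that
\begin{equation}\label{eq:Potter}
\ell(n)/\ell(b)\le 2(n/b)^{\eta},\qquad n\ge b\ge b_0.
\end{equation}

\subsection{The Gaussian subordination case}

Let $\{\Z_i\}$ be a centered stationary Gaussian process in $\mathbb R^J$, and write $\Z_p^q=(\Z_p,\dots,\Z_q)$. The canonical correlation $\rho(\U,\V)$ of two random vectors is the smallest $\rho\in[0,1]$ such that
\begin{equation}\label{eq:rho}
\big|\Cov[\langle\mathbf u,\U\rangle,\langle\mathbf v,\V\rangle]\big|\le\rho\ \sd\langle\mathbf u,\U\rangle\ \sd\langle\mathbf v,\V\rangle\quad\text{for all }\mathbf u,\mathbf v,
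\end{equation}
where $\sd$ denotes the standard deviation. Set $\rho_{k,m}=\rho(\Z_1^m,\Z_{k+1}^{k+m})$. The assumptions of BTZ are as follows.

\bigskip
\noindent\fbox{\parbox{0.97\textwidth}{
\begin{itemize}
\item[\textbf{A1.}] For a measurable $G$ and a fixed integer $l\ge0$, one has $X_i=G(\Z_{i-l}^i)$, and $\mu=\E X_i$ is finite.
\item[\textbf{A2.}] $Y_n$ converges weakly in the $M_2$ topology to a nonzero process $Y$, which has stationary increments and is self-similar with index $H\in(0,1)$.
\item[\textbf{A3.}] $b_n\to\infty$, \ $b_n/n\to0$ \ and \ $n^{-1}\sum_{k=0}^n\rho_{k,b_n+l}\to0$.
\end{itemize}}}
\bigskip

\begin{remark}
In A2, ``nonzero'' means that the event $\{Y\equiv0\text{ on }[0,1]\}$ has probability zero. The theorem cannot be stated otherwise, since the ratio $T$ in (\ref{eq:T}) is $0/0$ on that event. The centering of the partial sums, printed as $n\mu$ in BTZ, is understood to be $\lfloor nt\rfloor\mu$. BTZ also assume that the covariance matrices of the vectors $\Z_1^m$ are non-singular, which we do not need.
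\end{remark}

The first lemma concerns a single block.

\begin{lemma}\label{Lem:one block}
Under Assumption A2, $\xi_{1,n}\ConvD\xi$, and $D>0$ almost surely.
\end{lemma}

\begin{proof}
Let $\Delta(y)$ be the $L^2[0,1]$ norm of $y(t)-ty(1)$. By (\ref{eq:M2}) and bounded convergence, the map $y\mapsto(y(1),\Delta(y))$ is continuous at every $y$ that has no jump at $1$. Almost surely $Y$ has no jump there, since $Y(1)-Y(1-t)\overset{d}{=}Y(t)-Y(0)\to0$ as $t\downarrow0$. Hence $(Y_n(1),\Delta(Y_n))\ConvD\xi$. Now $D_{1,n}/a_n$ is the $L^2[0,1]$ norm of $Y_n(t)-n^{-1}\lfloor nt\rfloor Y_n(1)$, so it differs from $\Delta(Y_n)$ by at most $|Y_n(1)|/n$. This proves the first claim.

If $D=0$, then $Y(t)=tY(1)$ for all $t\in[0,1]$ by right continuity. So for $r>0$ and $0<t<1$, self-similarity gives
\begin{equation}\label{eq:scaling}
P\big(D=0,\ 0<|Y(1)|\le r\big)\le P\big(0<|Y(t)|\le tr\big)=P\big(0<|Y(1)|\le t^{1-H}r\big).
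\end{equation}
The right side tends to $0$ as $t\downarrow0$, because $H<1$. Since $r$ is arbitrary, $P(D=0)=P(D=0,\,Y(1)=0)=P(Y\equiv0)=0$.
\end{proof}

The second lemma concerns two blocks. It is the only place where Gaussianity is used.

\begin{lemma}\label{Lem:two blocks}
Let $(\U,\V)$ be a centered Gaussian vector and let $\rho=\rho(\U,\V)$. If $f$ and $g$ are measurable functions with values in $[0,1]$, then
\[
\big|\Cov[f(\U),g(\V)]\big|\le\rho.
\]
\end{lemma}

\begin{proof}
If $\rho=0$, then $\U$ and $\V$ are independent. Otherwise let $K=\lfloor\rho^{-2}\rfloor$, so that $1/2\le K\rho^2\le1$. We claim that there is a centered Gaussian vector $(\U_1,\dots,\U_K,\V')$ in which $\U_1,\dots,\U_K$ are \emph{independent} and every pair $(\U_j,\V')$ has the law of $(\U,\V)$.

These requirements prescribe each entry of the covariance matrix, so we need only check that the prescribed matrix is non-negative definite. Given $(\mathbf u_1,\dots,\mathbf u_K,\mathbf v)$, put $s_j=\sd\langle\mathbf u_j,\U\rangle$ and $s=\sd\langle\mathbf v,\V\rangle$. By (\ref{eq:rho}), the quadratic form of the matrix satisfies
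\[
\sum_{j=1}^K s_j^2+2\sum_{j=1}^K\Cov[\langle\mathbf u_j,\U\rangle,\langle\mathbf v,\V\rangle]+s^2
\ \ge\ \sum_{j=1}^K(s_j-\rho s)^2+(1-K\rho^2)s^2\ \ge\ 0,
\]
which proves the claim.

A variable with values in $[0,1]$ has variance at most $1/4$. By the Cauchy--Schwarz inequality and the independence of the $\U_j$,
\[
K\,\big|\Cov[f(\U),g(\V)]\big|=\bigg|\Cov\bigg[\sum_{j=1}^Kf(\U_j),\,g(\V')\bigg]\bigg|\le\frac{\sqrt K}{4}.
\]
Divide by $K$ and use $K^{-1/2}\le\sqrt2\,\rho$.
\end{proof}

We can now prove the main result.

\begin{theorem}[BTZ, Theorem 3.1]\label{Thm:main}
Under Assumptions A1--A3,
\begin{equation}\label{eq:pointwise}
\widehat F_{n,b_n}(x)\ConvP F(x)\quad\text{at every continuity point $x$ of $F$}.
\end{equation}
When $F$ is continuous, one also has
\begin{equation}\label{eq:uniform}
\sup_x\big|\widehat F_{n,b_n}(x)-F(x)\big|\ConvP0.
\end{equation}
\end{theorem}

\begin{proof}
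Write $b=b_n$ and $N=n-b+1$. Let $I$ and $I'$ be uniform on $\{1,\dots,N\}$, independent of each other and of the data.

\medskip
\noindent\emph{Step 1.} The two random blocks are asymptotically independent. Indeed, $\xi_{i,b}$ is a function of $\Z_{i-l}^{i+b-1}$, and $P(|I-I'|=k)\le2/N$. Conditioning on $(I,I')$ and applying Lemma \ref{Lem:two blocks} to indicators, we get for all Borel sets $A,B\subset\mathbb R^2$
\begin{equation}\label{eq:indep}
\big|P(\xi_{I,b}\in A,\ \xi_{I',b}\in B)-P(\xi_{1,b}\in A)P(\xi_{1,b}\in B)\big|\le\frac2N\sum_{k=0}^n\rho_{k,b+l}.
\end{equation}
The right side tends to $0$ by A3. Taking $A$ and $B$ to be lower-left quadrants and using Lemma \ref{Lem:one block}, we obtain $(\xi_{I,b},\xi_{I',b})\ConvD(\xi,\xi')$, where $\xi'$ is an independent copy of $\xi$.

\medskip
\noindent\emph{Step 2.} We center and divide. By (\ref{eq:Fhat}) and (\ref{eq:xi}), $T_{i,b}=h(\xi_{i,b},\delta_n)$, where
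\[
h\big((u,v),\delta\big)=\frac{u-\delta}{v},\qquad
\delta_n=\frac{b(\bar X_n-\mu)}{a_b}=\Big(\frac bn\Big)^{1-H}\frac{\ell(n)}{\ell(b)}\,Y_n(1).
\]
Since $Y_n(1)$ converges in distribution and $b/n\to0$, the bound (\ref{eq:Potter}) with $\eta<1-H$ gives $\delta_n\ConvP0$. The function $h$ is continuous where $v>0$, and $D>0$ almost surely. Slutsky's lemma and the continuous mapping theorem therefore yield
\[
(T_{I,b},T_{I',b})\ConvD(T,T'),
\]
where $T'$ is an independent copy of $T$.

\medskip
\noindent\emph{Step 3.} We read off the conclusion. At a continuity point $x$ of $F$,
\begin{align*}
\E\big[\widehat F_{n,b}(x)\big]&=P(T_{I,b}\le x)\to F(x),\\
\E\big[\widehat F_{n,b}(x)^2\big]&=P(T_{I,b}\le x,\ T_{I',b}\le x)\to F(x)^2.
\end{align*}
Thus $\widehat F_{n,b}(x)\to F(x)$ in $L^2$, which gives (\ref{eq:pointwise}). If $F$ is continuous, fix $m\ge2$ and choose $x_j$ with $F(x_j)=j/m$ for $0<j<m$. By monotonicity, as in P\'olya's classical argument, every distribution function $\Psi$ satisfies
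\begin{equation}\label{eq:grid}
\sup_x|\Psi(x)-F(x)|\le\max_{0<j<m}|\Psi(x_j)-F(x_j)|+\frac1m.
\end{equation}
Take $\Psi=\widehat F_{n,b}$, and let $n\to\infty$ and then $m\to\infty$ to get (\ref{eq:uniform}).
\end{proof}

The limit $F$ may be replaced by the exact distribution function of $T_n^*$.

\begin{corollary}[BTZ, Corollary 3.1]\label{Cor:main}
Under Assumptions A1--A3, $\widehat F_{n,b_n}(x)-P(T_n^*\le x)\ConvP0$ at every continuity point $x$ of $F$. When $F$ is continuous, $\sup_x|\widehat F_{n,b_n}(x)-P(T_n^*\le x)|\ConvP0$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lem:one block}, $T_n^*=h(\xi_{1,n},0)\ConvD T$. When $F$ is continuous, the distribution functions converge uniformly by (\ref{eq:grid}). Combine this with Theorem \ref{Thm:main}.
\end{proof}

\subsection{Comparison with the original proof}

Both proofs are second moment arguments, and both use Assumption A3 through an average of between-block covariances. They differ in the following respects.

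\begin{enumerate}
\item \emph{The estimated mean.} The longest part of the original proof compares $\widehat F_{n,b_n}$ with its analogue centered at $\mu$, and for this it needs the empirical distribution of the normalizers $D_{i,b_n}$ to converge. Neither auxiliary object appears here. The estimated mean enters only through the single variable $\delta_n$, whose dependence on the blocks is irrelevant to Slutsky's lemma.

\item \emph{The Gaussian input.} BTZ quote the equality of maximal and canonical correlation. Since (\ref{eq:indep}) is insensitive to constants, Lemma \ref{Lem:two blocks} suffices. The inequality in that lemma is a known consequence of the equality, but the proof given here uses no orthogonal expansion, no tensorization and no reduction to canonical coordinates.

\item \emph{Positivity of $D$.} BTZ obtain it from Theorem 3.3 of \citet{Vervaat}, which excludes paths of bounded variation. Only straight lines have to be excluded, and (\ref{eq:scaling}) does this with one-dimensional distributions.

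\item \emph{Routine steps.} Bounded convergence takes the place of the Riemann sum lemma for the $M_2$ topology, and (\ref{eq:grid}) takes the place of a diagonal subsequence argument.
\end{enumerate}

\subsection{The strong mixing case}

Let $\alpha(k)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\sigma(X_i:i\le0)$ and $B\in\sigma(X_i:i\ge k)$. The second consistency theorem of BTZ follows by changing one line of the proof.

\begin{theorem}[BTZ, Theorem 3.2]
Let $\{X_i\}$ be stationary with mean $\mu$ and with $\alpha(k)\to0$. If Assumption A2 holds, $b_n\to\infty$ and $b_n/n\to0$, then the conclusions of Theorem \ref{Thm:main} and Corollary \ref{Cor:main} remain valid.
\end{theorem}

\begin{proof}
Assumption A1 and the coefficients $\rho_{k,m}$ served only to show that the left side of (\ref{eq:indep}) tends to $0$. The covariance of $\mathbf 1\{\xi_{i,b}\in A\}$ and $\mathbf 1\{\xi_{i+k,b}\in B\}$ is bounded in absolute value by $1$ for $0\le k<b$, and by $\alpha(k-b+1)$ for $k\ge b$. Hence (\ref{eq:indep}) holds with right side
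\[
\frac2N\Big(b+\sum_{k=1}^n\alpha(k)\Big),
\]
which tends to $0$. The rest of the argument is unchanged.
\end{proof}

\end{document}
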